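\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Toep}{\mathcal T}
\newcommand{\Comm}{\mathfrak C}
\newcommand{\HS}{\mathcal S_2}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sech}{sech}

\numberwithin{equation}{section}

\title{A short proof of the discrete Mellin--Toeplitz calculus}
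\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B35; Secondary 47B10, 44A35}
\keywords{Toeplitz algebra, Ces\`aro operator, Hilbert matrix,
Mellin convolution, Calkin algebra}

\begin{document}

\begin{abstract}
Bellavita and Stylogiannis showed that the matrices
\[
  W(\kappa)_{jk}=\frac1{j+1}\,\kappa\!\left(\frac{k+1}{j+1}\right),
  \qquad \kappa\in\A,
\]
with $\A$ a convolution algebra of kernels, obey a Mellin symbol calculus
modulo Hilbert--Schmidt operators and lie in the commutator ideal of the
Toeplitz algebra. The Ces\`aro operator is one of these matrices. We give a
short, self-contained proof of their full theorem. The calculus comes from
one comparison of an integral kernel with a step function. Membership in the
commutator ideal comes from two products involving the Hilbert matrix, one
of which is evaluated by partial fractions.
\end{abstract}

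\maketitle
\tableofcontents

\section{Introduction}

We work on the Hardy space $H^2$ of the disc and write matrices in the basis
$e_j=z^j$, $j\ge0$. The Toeplitz operator with symbol
$\varphi\in L^\infty(\mathbb T)$ is
$T_\varphi=(\widehat\varphi(j-k))_{j,k\ge0}$, and $S=T_z$ is the shift. These
operators generate a $C^*$-algebra $\Toep$, the Toeplitz algebra. Its
commutator ideal $\Comm$ is the closed ideal generated by all $[A,B]=AB-BA$
with $A,B\in\Toep$. The symbols $\K$ and $\HS$ stand for the compact and the
Hilbert--Schmidt operators, and $\varpi:B(H^2)\to B(H^2)/\K$ is the quotient
map.

Barr\'{\i}a and Halmos \cite{BH} asked whether $\Toep$ contains the Ces\`aro
operator $C$, whose entries are $1/(j+1)$ for $k\le j$ and $0$ for $k>j$. The
question was settled in 2026 by Sang \cite{Sang} and, independently, by
Bellavita and Stylogiannis \cite{BS}.

\begin{theorem}[Barr\'{\i}a--Halmos question; \cite{Sang,BS}]\label{thm:cesaro}
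The Ces\`aro operator lies in $\Comm$, and hence in $\Toep$.
\end{theorem}

In \cite{BS} this is one case of a theorem about a family of matrices. Our
purpose is to prove that theorem by a much shorter argument.

\subsection{Sampled-ratio matrices}
A function $\kappa:(0,\infty)\to\mathbb C$, defined at every point, gives a
matrix and a logarithmic profile,
\[
  W(\kappa)_{jk}=\frac1{j+1}\,\kappa\!\left(\frac{k+1}{j+1}\right),
  \qquad f_\kappa(t)=e^{t/2}\kappa(e^t).
\]
For instance, $C=W(\mathbf 1_{(0,1]})$. The product, the involution and the
Mellin symbol of kernels are
\begin{gather*}
  (\kappa\star\eta)(w)=\int_0^\infty\kappa(u)\,\eta(w/u)\,\frac{du}u,
  \qquad \kappa^\vee(u)=\frac{\overline{\kappa(1/u)}}u,\\
  \sigma_\kappa(\xi)=\int_0^\infty\kappa(u)\,u^{-1/2+i\xi}\,du,
  \qquad\xi\in\R.
\end{gather*}
The kernel class $\A$ of \cite{BS} is recalled in
Definition~\ref{def:class}. Roughly, $f_\kappa$ may have finitely many
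discontinuities, and both $f_\kappa$ and $f_\kappa'$ decay like $e^{-|t|/2}$
up to a polynomial factor.

\subsection{The main theorem}
Let $\Sigma_C$ be the circle $|w-1|=1$.

\begin{theorem}[Mellin--Toeplitz calculus; {\cite[Theorem 1.2]{BS}}]
\label{thm:main}
Let $\kappa,\eta\in\A$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item With the product $\star$, the class $\A$ is a commutative complex
algebra, and it is invariant under $\vee$.
\item $W(\kappa)$ is bounded on $H^2$, and the operators
\[
  W(\kappa)W(\eta)-W(\kappa\star\eta),\quad [W(\kappa),W(\eta)],\quad
  [W(\kappa)^*,W(\kappa)]
\]
are Hilbert--Schmidt.
\item The class $\varpi(C)$ is normal, with spectrum $\Sigma_C$. The rule
$\sigma_\kappa\mapsto\varpi(W(\kappa))$ extends to an isometric
$*$-isomorphism $\Lambda$ from $C_0(\R)$ onto
\[
  \mathcal I_C=\{F(\varpi(C)):F\in C(\Sigma_C),\ F(0)=0\}.
\]
\item $\|W(\kappa)\|_{\ess}=\|\sigma_\kappa\|_\infty$ and
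$\spec_{\ess}W(\kappa)=\overline{\sigma_\kappa(\R)}$.
\item $W(\kappa)\in\Comm\subset\Toep$, and
$\mathcal I_C\subset\varpi(\Toep)$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}
There are two steps. In the first (Sections~\ref{sec:model}--\ref{sec:calkin})
we regard $W(\kappa)$ as an integral operator on the half-line whose kernel
is constant on unit squares. On $[1,\infty)^2$ this kernel differs from
$x^{-1}\kappa(y/x)$ by a square-integrable function. Boundedness, the product
formula and the essential norm are then inherited from the continuous Mellin
convolution, so no product of two general matrices has to be estimated.

In the second step (Sections~\ref{sec:products}--\ref{sec:proofs}) we observe
that the functions $g$ with $\Lambda(g)\in\varpi(\Comm)$ form a closed
$*$-subalgebra of $C_0(\R)$. By the Stone--Weierstrass theorem, two well
chosen members are enough. Let $G=(1/(j+k+2))$ be the shifted Hilbert matrix
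and $T_\beta$ the Toeplitz operator of the sawtooth function. The operators
$G^2$ and $T_\beta G^2$ lie in $\Comm$, and their symbols are constant
multiples of
\[
  \sech^2(\pi\xi)\qquad\text{and}\qquad\tanh(\pi\xi)\sech^2(\pi\xi).
\]
The first has no zeros and the pair separates points, which finishes the
proof.

\subsection{Relation with earlier work}
The proof in \cite{BS} uses a Schur test, a lattice estimate for products,
the spectral radius formula in $L^1(\R)$, and the known essential spectrum of
$C$. To reach $\Toep$, it computes the defect $p(T_\beta)-T_{p\circ\beta}$
for polynomials $p$, iterates a principal-value convolution, and proves an
intertwining estimate for the resulting kernels. None of these steps is
needed here. We do keep the elementary argument that $\A$ is an algebra with
dense symbols, and the choice of the sawtooth and the Hilbert matrix.
Lemma~\ref{lem:partial} is the instance $\kappa(u)=1/(1+u)$ of
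\cite[Theorem 8.2]{BS}, and its kernel appears in \cite[Remark 7.3]{BS} as an
example. The simplification is that this one instance can be summed in closed
form and is all that is required.

Sang \cite{Sang} proves Theorem~\ref{thm:cesaro} through an exact
factorization of $C$. He obtains it by passing to Wiener--Hopf operators
through the Cayley transform and using the Mellin representation of the
truncated Fourier transform. In \cite[Section 3]{Sang} he also embeds $H^2$
into $L^2(0,\infty)$ by step functions and compares $C$ with the Hardy
operator modulo $\HS$. From this and the factorization he deduces that
compressions of Mellin multipliers with symbols in $C_0(\R)$ lie in $\Comm$.
That section is the closest precedent for our first step, which makes such a
comparison for every kernel in $\A$. Our second step replaces the
factorization.

The step-function embedding is a standard device in the theory of spline
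methods. There, related results place discretized Mellin operators in the
algebra generated by Toeplitz operators with piecewise continuous symbols;
see Hagen, Roch and Silbermann \cite{HRS} and, for sampled kernels with
analytic symbols, Junghanns and Rathsfeld \cite{JR}.

The proof below uses no result from these works, only textbook Fourier
analysis and $C^*$-algebra theory. We write $X\lesssim Y$ for
$X\le\mathrm{const}\cdot Y$, with a constant that may depend on the kernels,
and $A\equiv B$ when $A-B$ is Hilbert--Schmidt.

\part{The Mellin calculus}

\section{The kernel algebra and the continuous model}\label{sec:model}

For $m\ge0$ let $\mu_m(t)=(1+|t|)^me^{-|t|/2}$.

\begin{definition}[Kernel classes]\label{def:class}
We write $\kappa\in\F_m$ if there are a finite set $J\subset\R$ and a
constant $K$ such that $f_\kappa$ is locally absolutely continuous on
$\R\setminus J$ and
\[
  |f_\kappa|\le K\mu_m\ \text{ everywhere},\qquad
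  |f_\kappa'|\le K\mu_m\ \text{ almost everywhere}.
\]
The union of the increasing classes $\F_m$ is $\A$.
\end{definition}

\begin{remark}[Agreement with \cite{BS}]
In \cite[Definition 4.3]{BS}, the profile $f=f_\kappa$ is locally of bounded
variation and continuous off $J$, it satisfies $|f|\le K\mu_m$, and its
pointwise variation measure is at most
$K\mu_m\,(dt+\sum_{\tau\in J}\delta_\tau)$. Off $J$, this is our condition on
$f'$. At $\tau\in J$, the measure has mass
$|f(\tau)-f(\tau^-)|+|f(\tau^+)-f(\tau)|$, which is automatically at most
$4K\mu_m(\tau)$. The two definitions therefore give the same classes.
\end{remark}

Substituting $u=e^t$ gives, for $\kappa,\eta\in\A$,
\begin{equation}\label{eq:dictionary}
  f_{\kappa\star\eta}=f_\kappa*f_\eta,\quad
  f_{\kappa^\vee}(t)=\overline{f_\kappa(-t)},\quad
  \sigma_\kappa(\xi)=\int_\R f_\kappa(t)e^{i\xi t}\,dt.
\end{equation}
Hence $\sigma_\kappa\in C_0(\R)$,
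$\sigma_{\kappa\star\eta}=\sigma_\kappa\sigma_\eta$ and
$\sigma_{\kappa^\vee}=\overline{\sigma_\kappa}$.

\begin{proposition}[Algebra property]\label{prop:algebra}
The class $\A$ is a commutative complex algebra under $\star$, invariant
under $\vee$.
\end{proposition}

\begin{proof}
By \eqref{eq:dictionary}, only closure under $\star$ needs an argument. Let
$t\ge0$. The product $\mu_m(v)\mu_m(t-v)$ is at most $\mu_{2m}(t)$ for
$v\in[0,t]$, and at most $\mu_m(t)\mu_m(r)^2$ when $v$ is at distance $r>0$
from $[0,t]$. Integrating in $v$ and using evenness, we get
$\mu_m*\mu_m\lesssim\mu_{2m+1}$.

Let $f,g$ be the profiles of two kernels in $\F_m$, and let $c_\tau$,
$\tau\in J$, be the jumps of $g$. The function $f*g$ is continuous, since
$f\in L^1$ and $g\in L^\infty$. Its distributional derivative is the function
\[
  f*g'+\sum_{\tau\in J}c_\tau f(\cdot-\tau).
\]
As $\mu_m(\cdot-\tau)\lesssim\mu_m$, both $f*g$ and its derivative are
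$O(\mu_{2m+1})$. Thus $\F_m\star\F_m\subset\F_{2m+1}$.
\end{proof}

We shall use three kernels, all in $\F_1$:
\begin{equation}\label{eq:kernels}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
  \text{kernel}&\text{profile}&\text{symbol}\\ \hline
  \omega_C=\mathbf 1_{(0,1]}&e^{t/2}\mathbf 1_{(-\infty,0]}(t)
     &\zeta(\xi)=(\frac12+i\xi)^{-1}\\
  \omega_\Gamma(u)=1/(1+u)&\frac12\sech(t/2)&s(\xi)=\pi\sech(\pi\xi)\\
  \lambda(u)=i\log u/(1+u)&\frac{it}2\sech(t/2)&s'(\xi)
\end{array}
\end{equation}
The second symbol is Euler's integral
$\int_0^\infty u^{w-1}(1+u)^{-1}du=\pi/\sin\pi w$ at $w=\frac12+i\xi$. The
third follows from it by differentiating in $\xi$.

For $\kappa\in\A$, define an operator on $L^2(0,\infty)$ by
\[
  (W_c(\kappa)h)(x)=\int_0^\infty\Phi(x,y)h(y)\,dy,
\]
where
\begin{equation}\label{eq:Phi}
  \Phi(x,y)=\frac1x\,\kappa\Bigl(\frac yx\Bigr)
  =(xy)^{-1/2}f_\kappa\Bigl(\log\frac yx\Bigr).
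\end{equation}
The unitary map $h\mapsto e^{t/2}h(e^t)$ onto $L^2(\R)$ turns $W_c(\kappa)$
into convolution with $f_\kappa(-\,\cdot\,)$. By \eqref{eq:dictionary} and
Plancherel's theorem,
\begin{equation}\label{eq:continuous}
  W_c(\kappa)W_c(\eta)=W_c(\kappa\star\eta),\qquad
  \|W_c(\kappa)\|=\|\sigma_\kappa\|_\infty.
\end{equation}

\section{Step functions and the product formula}\label{sec:step}

The entries of $W(\kappa)$ are the values $\Phi(j+1,k+1)$. This suggests the
isometry
\[
  E:H^2\to L^2(0,\infty),\qquad Ee_j=\mathbf 1_{[j+1,j+2)}.
\]
Let $\chi$ denote multiplication by $\mathbf 1_{[1,\infty)}$, so that
$\chi E=E$.

\begin{theorem}[Step-function comparison]\label{thm:comparison}
For $\kappa\in\A$, the matrix $W(\kappa)$ is bounded and
\begin{equation}\label{eq:comparison}
  W_c(\kappa)\chi\equiv E\,W(\kappa)E^*.
\end{equation}
\end{theorem}

\begin{proof}
Write $f=f_\kappa$ and fix $0<\delta<\frac12$. Then
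\begin{equation}\label{eq:decay}
  |f(t)|\lesssim e^{-\delta|t|}\ \text{ everywhere},\qquad
  |f'(t)|\lesssim e^{-\delta|t|}\ \text{ almost everywhere}.
\end{equation}
We show that
\[
  R(x,y)=\Phi(x,y)\mathbf 1_{\{y\ge1\}}
   -\Phi(\lfloor x\rfloor,\lfloor y\rfloor)\mathbf 1_{\{x,y\ge1\}}
\]
is square integrable on $(0,\infty)^2$. It vanishes for $y<1$. The remaining
region is covered by the strip $x<1\le y$ and the squares
$Q_{pq}=[p,p+1]\times[q,q+1]$ with integers $p,q\ge1$. Call a square
\emph{exceptional} if it meets one of the rays $y=e^\tau x$, $\tau\in J$.

\emph{The strip.} Here $|R|^2=|\Phi|^2\lesssim x^{-1+2\delta}y^{-1-2\delta}$,
which is integrable.

\emph{Non-exceptional squares.} On such a square $\Phi$ is absolutely
continuous along every horizontal and every vertical segment. By
\eqref{eq:Phi} and \eqref{eq:decay}, its derivative along the segment is
almost everywhere
\[
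  \lesssim\frac{(xy)^{-1/2}}{\min(x,y)}
   \left(\frac{\min(x,y)}{\max(x,y)}\right)^{\delta}
  =\frac{(xy)^{-1/2-\delta}}{\min(x,y)^{1-2\delta}}
  \le(pq)^{-1/2-\delta}.
\]
Hence $|\Phi(x,y)-\Phi(p,q)|\lesssim(pq)^{-1/2-\delta}$ on $Q_{pq}$, and
these bounds are square summable over $p,q$.

\emph{Exceptional squares.} If $Q_{pq}$ meets the ray $y=\rho x$, then
$\rho p-1\le q\le\rho p+\rho$. For each $p$ this leaves at most $\rho+2$
values of $q$, and they satisfy $2q\ge\rho p$. So
$|\Phi|\lesssim(pq)^{-1/2}\lesssim1/p$ at every point of the square,
including the corner $(p,q)$. The finitely many rays therefore contribute
$\lesssim\sum_pp^{-2}$ to $\iint|R|^2$.

Thus $R$ is the kernel of a Hilbert--Schmidt operator. Subtracting that
operator from $W_c(\kappa)\chi$ leaves a bounded operator $X$ with kernel
$\Phi(\lfloor x\rfloor,\lfloor y\rfloor)\mathbf 1_{\{x,y\ge1\}}$. The matrix
of $E^*XE$ is $W(\kappa)$, which is therefore bounded, and $X=EW(\kappa)E^*$.
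\end{proof}

\begin{corollary}[Product formula]\label{cor:product}
For $\kappa,\eta\in\A$ we have $W(\kappa)^*=W(\kappa^\vee)$ and
$W(\kappa)W(\eta)\equiv W(\kappa\star\eta)$. In particular,
$[W(\kappa),W(\eta)]$ and $[W(\kappa)^*,W(\kappa)]$ belong to $\HS$.
\end{corollary}

\begin{proof}
The formula for the adjoint is read off from the entries. Multiplying
\eqref{eq:comparison} by $E$ on the right gives
$EW(\kappa)\equiv W_c(\kappa)E$. Therefore, by \eqref{eq:continuous},
\[
  EW(\kappa)W(\eta)\equiv W_c(\kappa)W_c(\eta)E
  =W_c(\kappa\star\eta)E\equiv EW(\kappa\star\eta).
\]
Now apply $E^*$ on the left. The commutators are Hilbert--Schmidt because
$\star$ is commutative.
\end{proof}

\section{The calculus in the Calkin algebra}\label{sec:calkin}

The same comparison determines the essential norm, by the usual argument with
dilations.

\begin{proposition}[Essential norm]\label{prop:norm}
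If $\kappa\in\A$, then $\|\varpi(W(\kappa))\|=\|\sigma_\kappa\|_\infty$.
\end{proposition}

\begin{proof}
Since $W(\kappa)\equiv E^*W_c(\kappa)E$, the inequality $\le$ follows from
\eqref{eq:continuous}. For the converse, let $L\in\K$. By
\eqref{eq:comparison},
\[
  E(W(\kappa)+L)E^*=W_c(\kappa)\chi+L'
\]
with $L'$ compact. The unitary dilations $(D_rh)(x)=r^{-1/2}h(x/r)$ commute
with $W_c(\kappa)$. Take a unit vector $h$ with compact support in
$(0,\infty)$. As $r\to\infty$, $D_rh\to0$ weakly, and eventually
$\chi D_rh=D_rh$. Hence
\[
  \|W(\kappa)+L\|\ge\lim_{r\to\infty}\|(W_c(\kappa)\chi+L')D_rh\|
  =\|W_c(\kappa)h\|.
\]
The supremum of the right side over $h$ is $\|\sigma_\kappa\|_\infty$.
\end{proof}

\begin{theorem}[Symbol calculus]\label{thm:calkin}
Assertions \textup{(iii)} and \textup{(iv)} of Theorem~\ref{thm:main} hold.
\end{theorem}

\begin{proof}
The symbols $\sigma_\kappa$, $\kappa\in\A$, form a $*$-subalgebra of
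$C_0(\R)$. It contains the function $\zeta$ of \eqref{eq:kernels}, which is
injective and has no zeros, so it is dense by the Stone--Weierstrass theorem.
By Proposition~\ref{prop:norm} and Corollary~\ref{cor:product},
$\sigma_\kappa\mapsto\varpi(W(\kappa))$ is a well-defined isometric
$*$-homomorphism on this subalgebra. It extends by continuity to an isometric
$*$-homomorphism $\Lambda$ on $C_0(\R)$.

Extend $\Lambda$ to $C(\R\cup\{\infty\})$ by $\Lambda(1)=1$. The extension is
injective, since $\Lambda(g)=0$ implies $\Lambda(g\zeta)=0$ and so
$g\zeta=0$. An injective unital $*$-homomorphism of $C^*$-algebras preserves
spectra and commutes with the continuous functional calculus. Thus
\[
  \spec\Lambda(g)=g(\R)\cup\{0\}=\overline{g(\R)},\qquad g\in C_0(\R),
\]
which completes (iv).

Finally, $\zeta$ is a homeomorphism of $\R\cup\{\infty\}$ onto $\Sigma_C$
with $\zeta(\infty)=0$. So $\varpi(C)=\Lambda(\zeta)$ is normal with spectrum
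$\Sigma_C$, and $C_0(\R)$ consists of the functions $F\circ\zeta$ with
$F\in C(\Sigma_C)$ and $F(0)=0$. Since
$\Lambda(F\circ\zeta)=F(\varpi(C))$, the range $\Lambda(C_0(\R))$ is
$\mathcal I_C$.
\end{proof}

\part{The Toeplitz algebra}

\section{Two products: sawtooth and Hilbert matrix}\label{sec:products}

Let $G=W(\omega_\Gamma)$, so that $G_{jk}=1/(j+k+2)$. Let
\[
  \beta(e^{i\theta})=\pi-\theta,\qquad0<\theta<2\pi.
\]
Then $\widehat\beta(0)=0$ and $\widehat\beta(n)=1/(in)$ for $n\ne0$. The
first lemma is classical, but it takes only a few lines to prove.

\begin{lemma}[The square of the Hilbert matrix]\label{lem:square}
The ideal $\Comm$ contains $\K$ and $G^2$.
\end{lemma}

\begin{proof}
The operators $S^j[S^*,S]S^{*k}$ are the matrix units, so $\K\subset\Comm$.

Put $\Delta=T_{\beta^2}-T_\beta^2$. The $(j,k)$ entry of $T_{\beta^2}$ is the
sum of $\widehat\beta(j-n)\widehat\beta(n-k)$ over all $n\in\mathbb Z$, and
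that of $T_\beta^2$ is the sum over $n\ge0$. Hence
\[
  \Delta_{jk}=\sum_{n\ge1}\frac1{(j+n)(n+k)},
  \qquad\text{and so}\qquad G^2=S^*\Delta S.
\]
It remains to see that $\Delta\in\Comm$, which is a case of
\cite[Theorem 7.11]{Douglas}. Directly: adding a constant to $\beta$ does not
change $\Delta$. Choose an outer function $\psi\in H^\infty$ with
$|\psi|^2=\beta+4$ on $\mathbb T$. Since
$T_{|\psi|^{2n}}=T_\psi^{*n}T_\psi^n$,
\[
  \Delta=T_\psi^{*2}T_\psi^2-(T_\psi^*T_\psi)^2
  =T_\psi^*\,[T_\psi^*,T_\psi]\,T_\psi\in\Comm.\qedhere
\]
\end{proof}

The symbol of $G^2$ is even, so it cannot distinguish $\xi$ from $-\xi$. One
multiplication by $T_\beta$ remedies this.

\begin{lemma}[Partial fractions]\label{lem:partial}
With $\lambda$ as in \eqref{eq:kernels}, we have $T_\beta G\equiv W(\lambda)$.
\end{lemma}

\begin{proof}
Put $p=j+1$ and $q=k+1$. Let $H_n=\sum_{l=1}^n1/l$, with $H_0=0$. Then
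\[
  i(T_\beta G)_{jk}=\sum_{\substack{n\ge1\\n\ne p}}\frac1{(p-n)(n+q)}
  =\frac1{p+q}\sum_{\substack{n\ge1\\n\ne p}}
   \left(\frac1{p-n}+\frac1{n+q}\right).
\]
For $N>p$, the terms of the last sum with $n\le N$ add up to
\[
  (H_{p-1}-H_{N-p})+\Bigl(H_{N+q}-H_q-\frac1{p+q}\Bigr).
\]
Let $N\to\infty$. Since $H_{N+q}-H_{N-p}\to0$,
\[
  i(T_\beta G)_{jk}=\frac1{p+q}\Bigl(H_{p-1}-H_q-\frac1{p+q}\Bigr).
\]
Both $H_{n-1}$ and $H_n$ equal $\log n+\gamma+O(1/n)$ for $n\ge1$, where
$\gamma$ is Euler's constant. The bracket is therefore
$\log(p/q)+O(1/p+1/q)$, and
\[
  i(T_\beta G)_{jk}=\frac{\log(p/q)}{p+q}+O\Bigl(\frac1{pq}\Bigr)
  =iW(\lambda)_{jk}+O\Bigl(\frac1{pq}\Bigr).
\]
The error is square summable.
\end{proof}

\part{Proofs of the main theorems}

\section{Membership in the commutator ideal}\label{sec:proofs}

\begin{theorem}[Toeplitz membership]\label{thm:membership}
We have $\Lambda(C_0(\R))\subset\varpi(\Comm)$. Consequently
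$W(\kappa)\in\Comm$ for every $\kappa\in\A$.
\end{theorem}

\begin{proof}
The image $\varpi(\Comm)$ of the $C^*$-algebra $\Comm$ is a $C^*$-subalgebra
of the Calkin algebra. Hence
\[
  \mathcal B=\{g\in C_0(\R):\Lambda(g)\in\varpi(\Comm)\}
\]
is a closed $*$-subalgebra of $C_0(\R)$. By Lemma~\ref{lem:square}, the ideal
$\Comm$ contains $G^2$, and therefore also $T_\beta G^2$. By
\eqref{eq:kernels} and Lemma~\ref{lem:partial},
\[
  \varpi(G^2)=\Lambda(s^2),\qquad
  \varpi(T_\beta G^2)=\varpi(W(\lambda))\,\varpi(G)=\Lambda(s's).
\]
So $s^2$ and $s's$ belong to $\mathcal B$. The first function has no zeros,
and the quotient $s's/s^2=-\pi\tanh(\pi\xi)$ is injective. Thus $\mathcal B$
separates points and vanishes nowhere, and the Stone--Weierstrass theorem
gives $\mathcal B=C_0(\R)$.

Taking $g=\sigma_\kappa$, we find $W(\kappa)\in\Comm+\K$, and
$\Comm+\K=\Comm$ by Lemma~\ref{lem:square}.
\end{proof}

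\begin{proof}[Proof of Theorems~\ref{thm:cesaro} and~\ref{thm:main}]
Part (i) of Theorem~\ref{thm:main} is Proposition~\ref{prop:algebra}. Part
(ii) is contained in Theorem~\ref{thm:comparison} and
Corollary~\ref{cor:product}. Parts (iii) and (iv) are
Theorem~\ref{thm:calkin}, and part (v) follows from
Theorem~\ref{thm:membership}. The choice $\kappa=\omega_C$ gives
Theorem~\ref{thm:cesaro}.
\end{proof}

\section{Concluding remarks}

The argument gives slightly more than was stated. First,
Theorem~\ref{thm:comparison} uses only the decay \eqref{eq:decay}, for an
arbitrarily small $\delta$. The kernels with piecewise absolutely continuous
profile satisfying \eqref{eq:decay} for some $\delta>0$ again form an
algebra. Indeed, the proof of Proposition~\ref{prop:algebra} applies, because
the convolution square of $e^{-\delta|t|}$ is $(|t|+1/\delta)e^{-\delta|t|}$.
So Theorem~\ref{thm:main} holds for this larger class. It contains
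$u^\alpha\mathbf 1_{(0,1]}(u)$ whenever $\operatorname{Re}\alpha>-\frac12$,
whereas $\A$ requires $\operatorname{Re}\alpha\ge0$.

Second, the proof of Theorem~\ref{thm:membership} works for any $C^*$-algebra
that contains $\K$, $G^2$ and $T_\beta G^2$. Every $W(\kappa)$ therefore lies
in the $C^*$-algebra generated by the three Toeplitz operators $S$, $T_\beta$
and $T_{\beta^2}$.

On the other hand, we do not recover the entrywise bounds in
\cite[Theorems 4.8 and 8.2]{BS} or the exact factorization in \cite{Sang}.
These are not part of Theorem~\ref{thm:main}, and they remain of independent
interest.

\section*{Methodology}
This paper was written by an AI system. The attributions to \cite{HRS} and
\cite{JR} are from memory and were not checked against the originals. No step
of the proof depends on them.

\end{document}
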